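# Discrete Deformations in K3 Orientifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study all discrete backgrounds of the NS-NS two-form in six-dimensional $\Omega\mathcal R$ orientifolds of K3, for each of the 75 Nikulin involutions. A non-trivial background, with any mixture of O7$^-$ and O7$^+$ planes, admits supersymmetric tadpole cancellation by D7-branes exactly when a fixed curve of positive genus is an O7$^-$ plane. A Fourier–Mukai transform then trades the $B$-field for a change $(r,a)\to(r,a+2)$ of the Nikulin invariants and maps the O-plane charges onto each other. There is a single exception, with 13 tensor multiplets and gauge group ${\rm USp}(16)\times{\rm SO}(16)^3$, whose $B$-field cannot be removed by any T-duality. Consequently, these supersymmetric orientifolds form precisely 76 T-duality families.

## 1. Introduction

Fields removed by an orientifold projection can retain quantized expectation values. The first example was the NS-NS two-form in toroidal type I vacua, which lowers the rank of the gauge group [1]. Angelantonj and Blumenhagen [2] showed that for the projection $\Omega\mathcal R$, with $\mathcal R$ a complex conjugation, T-duality turns this $B$-field into a discrete tilt of the two-torus. In other frames it appears as a mixture of O$^-$ and O$^+$ planes [3]. The toroidal case is by now well understood [4,5].

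Less is known for K3. Its anti-holomorphic involutions fall into 75 families, labelled by Nikulin's invariants $(r,a,\delta)$ [6], and the corresponding orientifolds with only O7$^-$ planes have been studied at length [7,8]. Discrete $B$-fields were considered on orbifolds [10], and by Sen and Sethi [9] for the type I string on a smooth K3. The latter authors related its three topological sectors to the three involutions with $r=2$ by computing the invariant part of the charge lattice, an idea that we borrow. Compact models with O7$^+$ planes have been constructed case by case in the frozen phase of F-theory [11,12]. Charges in KR-theory were analyzed for particular K3 families in [13], and it is known that twisted derived equivalences can change the real locus of a K3 surface [14]. To our knowledge, however, it has remained open which discrete deformations of a general K3 orientifold are supersymmetric, and which of them can be traded for geometry as in [2].

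We settle both questions. The discrete $B$-fields are labelled by classes $\beta$ in a group $\mathbb Z_2^{\,r-a}$. For $\beta\neq0$ we prove the following.

**(A)** Supersymmetric D7-branes can cancel the tadpoles at generic closed-string moduli if a fixed curve of positive genus is an O7$^-$ plane. Otherwise they cannot do so for any value of the moduli.

**(B)** For $r+a\le20$ the orientifold is T-dual to one with no discrete $B$-field and invariants $(r,a+2,\delta')$, unless $(r,a,\delta)=(14,6,0)$ and $\beta^2\in4\mathbb Z$. Here $\delta'=0$ if $\delta=0$ and $\beta^2\in4\mathbb Z$, and $\delta'=1$ otherwise. In the excluded case, and for $r+a=22$, no such dual exists.

**(C)** The supersymmetric orientifolds of the excluded case form one T-duality family. Together with the 75 undeformed ones, this gives 76 supersymmetric families.

We work in string perturbation theory and take three standard ingredients as given: the moduli space of K3 sigma models [15], the description of parities and O-plane types in [4], and the large-radius BPS condition for D7-branes. Tadpoles are imposed on the R-R charges in cohomology. Torsion charges and magnetized D9-branes at special radii are not considered.

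In Section 2 we list the discrete deformations and compute their O-plane charges. In Section 3 we construct the T-duality of (B). Section 4 deals with tadpole cancellation and rank reduction. Section 5 treats the exceptional orientifold and completes the proofs of (A) and (C).

## 2. Discrete $B$-fields on K3

After a hyperkähler rotation, $\mathcal R$ becomes a holomorphic involution $\sigma$ of the K3 surface $X$ that reverses the holomorphic two-form $\omega$. We use this complex structure throughout, so that type IIB is projected by $\Omega\sigma(-1)^{F_L}$.

Let $S$ and $T$ be the invariant and anti-invariant sublattices of $H^2(X,\mathbb Z)$, of signatures $(1,r-1)$ and $(2,20-r)$. One has $S^*/S\cong T^*/T\cong\mathbb Z_2^a$. The invariant $\delta$, common to $S$ and $T$, is 0 if all dual vectors have integer square and 1 otherwise. A root will mean a vector of square $-2$, and $U$ is the hyperbolic plane. Setting

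$$g=\tfrac12(22-r-a),\qquad k=\tfrac12(r-a),\tag{2.1}$$

we recall the following results of Nikulin [6].

- There are 75 triples $(r,a,\delta)$, all with $g,k\ge0$. Each determines $S$, $T$ and one connected family of pairs $(X,\sigma)$. Any period in $T\otimes\mathbb C$ that is not orthogonal to a root of $T$ is realized.
- The fixed locus is a disjoint union of a curve $C_0$ of genus $g$ and of rational curves $C_1,\dots,C_k$. The exceptions are $(10,10,0)$, where it is empty, and $(10,8,0)$, where $C_0$ and $C_1$ are both elliptic.
- The class of the fixed locus is divisible by two exactly when $\delta=0$.

For generic $X$ one has ${\rm Pic}\,X=S$, and the ample cone $K\subset S\otimes\mathbb R$ is a chamber for the reflections in the roots of $S$.

The projection requires that $\beta=B+\sigma^*B$ be integral, so that

$$B=\tfrac12\beta+b,\qquad\beta\in S,\quad b\in T\otimes\mathbb R .\tag{2.2}$$

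The component $b$ is a continuous modulus. An integral shift $B\to B+\lambda$ changes $\beta$ by $\lambda+\sigma^*\lambda$. Since $H^2(X,\mathbb Z)$ is unimodular, these vectors fill $2S^*$, and the discrete deformations are

$$\beta\in S/2S^*\cong\mathbb Z_2^{2k}.\tag{2.3}$$

We write $\beta=0$ or $\beta\ne0$ for the class in this group. Thus $\beta\neq0$ means that $\beta\cdot x$ is odd for some $x\in S$.

Let $L$ be the line bundle with $c_1(L)=\beta$. The parity acts on D-branes as

$$\mathcal PF=\mathcal DF[1],\qquad\mathcal DF=\sigma^*F^\vee\otimes L .\tag{2.4}$$

Its definition also involves a lift of $\sigma$ to an involution of $L$, whose eigenvalue $\epsilon_i=\pm1$ over $C_i$ gives the type of that O-plane [4]. We let $\epsilon_i=+1$ stand for O7$^-$. There are two lifts, differing by an overall sign. The natural lift to $\mathcal O(C_j)$ has eigenvalue $-1$ over $C_j$ only, and therefore every distribution of signs occurs.

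For $\beta=0$ all signs agree. Indeed, $L$ is then topologically $L_\lambda\otimes\sigma^*L_\lambda$, on which the exchange of the factors has all eigenvalues $+1$. Any other lift differs from this one by a function $u$ with $u\,\sigma^*u=1$. As $X$ is simply connected, $u=e^h$ with $h+\sigma^*h$ constant, so $u$ has the same value on all fixed curves.

The R-R charges $v=(\rho,c,s)$ span the Mukai lattice $\Gamma=H^0\oplus H^2\oplus H^4$, with pairing $\langle v,v'\rangle=c\cdot c'-\rho s'-\rho's$. A sheaf $F$ has $v(F)=({\rm rk}\,F,\,c_1(F),\,\chi(F)-{\rm rk}\,F)$. The parity (2.4) induces the involution

$$\tau_\beta(\rho,c,s)=e^{\beta}(-\rho,\sigma^*c,-s),\tag{2.5}$$

whose invariant and anti-invariant lattices are

$$M_\beta=\{\tilde x=(0,x,\tfrac12\beta\cdot x):x\in S_\beta\},\qquad N_\beta=\{(\rho,c,s):c+\sigma^*c=\rho\beta\},\tag{2.6}$$

where

$$S_\beta=\{x\in S:\beta\cdot x\in2\mathbb Z\}.\tag{2.7}$$

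We identify $M_\beta$ with $S_\beta$.

For $\beta\ne0$ the lattice $S_\beta$ has index two in $S$, and $S_\beta^*=S^*+\mathbb Z\,\beta/2$. Hence $2S_\beta^*\subset S_\beta$, and the discriminant is $2^{a+2}$. Moreover, $(y+\beta/2)^2\equiv y^2+\beta^2/4$ mod $\mathbb Z$ for $y\in S^*$. It follows that

$$M_\beta\ \text{has invariants}\ (r,a+2,\delta'),\tag{2.8}$$

with $\delta'$ as in (B).

The charge of the O-planes is read from the Witten index of the Möbius strip [16]. For a vector bundle $F$ of charge $(\rho,c,s)$, this index $\mu(F)$ is the alternating trace on $H^*(X,F^\vee\otimes\sigma^*F^\vee\otimes L)$ of the involution that combines $\sigma$, its lift, and the exchange of the first two factors.

We evaluate it with the holomorphic Lefschetz formula [17]. On $C_i$ the equivariant Chern character is

$$\epsilon_i\,e^\beta\,{\rm ch}({\rm Sym}^2F^\vee-\Lambda^2F^\vee)=\epsilon_i(\rho+\rho\beta-2c).$$

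The normal bundle of $C_i$ is its canonical bundle, so that ${\rm Td}(C_i)/(1+e^{-C_i})=1/2$. Therefore

$$\mu(F)=\sum_i\epsilon_i\,(\tfrac12\rho\beta-c)\cdot C_i=-\langle v(F),\tilde Q\rangle,\qquad Q=\sum_i\epsilon_iC_i .\tag{2.9}$$

Taking $F=\mathcal O_X$ shows that $\beta\cdot Q$ is even, so $\tilde Q\in M_\beta$.

A K3 sigma model is specified by a positive four-plane in $\Gamma\otimes\mathbb R$. It is singular when this plane is orthogonal to a root, and its duality group is the group $O^+(\Gamma)$ of isometries preserving the orientation of such planes [15]. In the orientifold the four-plane is spanned by $e^B(0,J,0)\in M_\beta\otimes\mathbb R$, with $J$ the Kähler class, and by a three-plane in $N_\beta\otimes\mathbb R$. The closed spectrum thus contains $n_T=r-1$ tensor multiplets and $22-r$ hypermultiplets.

Only the roots of $M_\beta$ give singular loci of real codimension one. A connected family of orientifolds is then described by a triple

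$$(\tau_\beta,\ \mathcal K,\ \tilde Q),\tag{2.10}$$

where $\mathcal K\supset K$ is the chamber cut out by the roots of $S_\beta$. This triple does not change when $\omega$ or $b$ is varied. Two families are *T-dual* if an element of $O^+(\Gamma)$ identifies their triples. The integral shifts $e^\lambda$ are the simplest examples.

## 3. T-duality and the Nikulin invariants

The negative part of (B) follows from (2.8), since an orientifold with $\beta=0$ has $M_\beta\cong S$. For $r+a=22$ the invariants (2.8) violate $g\ge0$. For $(14,6,0)$ and $\beta^2\in4\mathbb Z$ they are $(14,8,0)$. This is not a Nikulin triple, because $T$ would be a rescaled even unimodular lattice of signature $(2,6)$.

In all remaining cases with $\beta\neq0$ we now construct the duality. The first step is to find $t\in T$ such that

$$t\notin2T^*,\qquad\beta^2+t^2\in4\mathbb Z .\tag{3.1}$$

The group $T/2T^*$ is $\mathbb Z_2^{2g}$, with $g\ge1$.

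If $\delta=1$, take any $t\notin2T^*$. Adding to $\beta$ a vector $2y$, with $y\in S^*$ and $y^2\notin\mathbb Z$, preserves its class and changes $\beta^2$ by 2 mod 4. So (3.1) can be arranged.

If $\delta=0$, then $t^2/2$ mod 2 is a non-degenerate quadratic form on $T/2T^*$. It takes both values on non-zero vectors, unless $g=1$ and it is anisotropic. The triples with $\delta=0$, $g=1$ and $k\ge1$ are

- $(18,2,0)$, with $T=U\oplus U(2)$, for which the form is isotropic;
- $(14,6,0)$, with $T=U(2)^{\oplus2}\oplus D_4$, for which it equals 1 on all three non-zero vectors.

Hence (3.1) fails only in the case excluded in (B).

The conditions (3.1) depend only on $t$ mod $2T$. The rays through $t+2T$ are dense, while the rays through roots are discrete among the negative ones, which exist because $r\le19$. We may thus assume that $t^2<0$ and that $t$ is not proportional to a root. A generic period orthogonal to $t$ then gives a member $X$ of the family on which $t$ is algebraic.

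On this surface choose an ample class $H\in S$ with $\beta\cdot H$ odd. It suffices to add a large even multiple of an invariant ample class to a vector $x\in S$ with $\beta\cdot x$ odd. Consider the isotropic charge

$$w=\left(2,\ \beta+t,\ \tfrac14(\beta^2+t^2)\right)\in N_\beta .\tag{3.2}$$

Its rank and its degree $\beta\cdot H$ are coprime, so all $H$-semistable sheaves of charge $w$ are slope stable. In this situation the moduli space $X'$ is a non-empty K3 surface and carries a universal sheaf $\mathcal E$ [18,19].

The sheaves are locally free. Otherwise a double dual would be stable with $v^2\le-4$, whereas stable sheaves have $v^2\ge-2$. With $p,q$ the projections of $X\times X'$,

$$\Phi(F)=Rq_*(\mathcal E^\vee\otimes p^*F)\tag{3.3}$$

is an equivalence of derived categories [20]. It induces a Hodge isometry $\phi:\Gamma\to\Gamma'$ that preserves the orientation of positive four-planes and satisfies $\phi(w)=(0,0,1)$.

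Next, we transport the parity to $X'$. The operation $\mathcal D$ preserves $w$ and slope stability, and it squares to the identity on isomorphism classes. It therefore defines an automorphism $\sigma'$ of $X'$ with $\sigma'^2=1$. By the universal property there is a line bundle $L'$ on $X'$ such that

$$(\sigma\times\sigma')^*\mathcal E^\vee\otimes p^*L\cong\mathcal E\otimes q^*L' .\tag{3.4}$$

Applying (3.4) twice and taking determinants gives $\sigma'^*L'\cong L'$. Let $\mathcal D'$ and $\tau_{\beta'}$ be defined by $\sigma'$ and $\beta'=c_1(L')$. Relative Serre duality reads

$$\Phi(F)^\vee=\hat F[2],\qquad\hat F=Rq_*(\mathcal E\otimes p^*F^\vee),\tag{3.5}$$

and together with (3.4) it yields

$$\Phi\,\mathcal DF\cong\sigma'^*\hat F\otimes L'\cong\mathcal D'\,\Phi F\,[-2].\tag{3.6}$$

The same computation with Chern characters gives $\phi\tau_\beta=\tau_{\beta'}\phi$ on all of $\Gamma$. Since $\tau_\beta$ reverses $\omega$, the involution $\sigma'$ reverses the holomorphic two-form of $X'$. Thus (3.6) relates two $\Omega\mathcal R$ orientifolds.

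The dual orientifold has no discrete $B$-field. By (3.1) there is $t_1\in T$ with $t\cdot t_1$ odd. The vectors $(0,t_1,0)$ and $(0,0,1)$ lie in $N_\beta$ and have coprime pairings with $w$, so $\langle w,N_\beta\rangle=\mathbb Z$. Applying $\phi$, we find that $N_{\beta'}$ contains a vector $(1,\lambda,s)$. By (2.6),

$$\beta'=\lambda+\sigma'^*\lambda ,\tag{3.7}$$

and the class of $\beta'$ vanishes. In particular the invariant lattice $S'$ of $\sigma'$ is isometric to $M_\beta$, and $\sigma'$ has the Nikulin invariants (2.8).

We must still compare the O-planes. Take $F^\vee=A^m$, with $A$ ample and $m\gg0$, so that $\hat F$ is a vector bundle. The charges of these $F$ span the algebraic part of $\Gamma\otimes\mathbb Q$. On $X\times X\times X'$ consider the bundle

$$\mathcal G_{x_1,x_2,y}=\mathcal E_{x_1,y}\otimes\mathcal E_{x_2,\sigma'y}\otimes L'_y .\tag{3.8}$$

Once a lift of $\sigma'$ to $L'$ is chosen, $\mathcal G$ is equivariant under $(x_1,x_2,y)\to(x_2,x_1,\sigma'y)$. We compute in two ways the trace of this involution on the cohomology of $\mathcal G\otimes(F^\vee\boxtimes F^\vee)$.

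Pushing forward to $X'$ gives $\hat F\otimes\sigma'^*\hat F\otimes L'$ with its exchange involution. By (3.5) and (2.9), the trace is $-\langle\phi\,v(F),\tilde Q'\rangle$.

Alternatively, we push forward to $X\times X$. By (3.4), the fibre of $\mathcal G$ is $\mathcal E_{x_1,y}\otimes\mathcal E^\vee_{\sigma x_2,y}\otimes L_{x_2}$. Because $\Phi$ is an equivalence, the direct image of $\mathcal E_{x_1,y}\otimes\mathcal E^\vee_{x_2,y}$ is $\mathcal O_\Delta[-2]$. The direct image of $\mathcal G$ is therefore $L$, supported on the graph of $\sigma$ and placed in degree two. It inherits a lift of $\sigma$ that does not depend on $F$, and this lift changes sign with the lift to $L'$. For one of the two choices it is the given lift, and the trace is $\mu(F)=-\langle v(F),\tilde Q\rangle$.

Equating the two results for all these $F$, we obtain

$$\phi(\tilde Q)=\tilde Q' .\tag{3.9}$$

Finally, the chambers correspond. The vector $\tilde H=(0,H,\frac12\beta\cdot H)$ is orthogonal to $w$, and the $H^2$ component of $\phi(\tilde H)$ is, up to a non-zero factor, Donaldson's determinant class on $X'$. A multiple of this class defines the morphism to the Uhlenbeck compactification, which separates slope-stable bundles [21]. Since $X'$ consists entirely of such bundles, the class is ample. If necessary we replace $\phi$ by $-\phi$ and reverse the lift to $L'$, which preserves (3.9). Then $\phi$ maps one interior point of $\mathcal K$ into the ample cone of $X'$, and hence maps $\mathcal K$ onto $\mathcal K'$. This proves (B).

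By (3.7) all the dual O-planes have a common sign $\epsilon'$. Thus (3.9) can be written as

$$\sum_i\epsilon_iC_i=\epsilon'\sum_jx_j,\qquad x_j\in S_\beta,\quad x_j^2\ge-2,\quad x_j\cdot J>0\ \ \text{for all}\ J\in K,\tag{3.10}$$

where the $x_j$ correspond to the fixed curves of $\sigma'$.

As an illustration take $(2,0,0)$, for which $X/\sigma=\mathbb F_4$. Here $S$ is generated by a fibre $f$ and the section $C_1$, and $C_0=3C_1+6f$. The class $\beta=f$ gives two planes of the same type and is dual to $(2,2,0)$. The classes $\beta=C_1+f$ and $\beta=C_1$ both allow an O7$^+$ plane on $C_1$, as in the flipped model of [11]. They are nevertheless inequivalent, being dual to $(2,2,0)$ and $(2,2,1)$ respectively.

## 4. Tadpole cancellation with O7$^+$ planes

A D7-brane is a pure one-dimensional sheaf $F$. At large radius it is stable and preserves the supersymmetry of the O7$^-$ planes if

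$$\chi(F)=B\cdot c_1(F),\qquad\chi(F_1)<B\cdot c_1(F_1)\tag{4.1}$$

for all proper non-zero subsheaves $F_1$. A *supersymmetric solution* is a direct sum $\mathcal F$ of such sheaves, with an orientifold isomorphism $\mathcal{PF}\cong\mathcal F$, that satisfies the tadpole condition

$$v(\mathcal F)=8\,\tilde Q .\tag{4.2}$$

We first show that, for generic $X$, a solution exists whenever $Q$ is a sum of classes $x_j$ with the three properties listed in (3.10). Each $x_j$ is effective by Riemann–Roch.

We use a theorem of Yoshioka [19]: if $x$ is effective with $x^2\ge-2$ and $n>0$, there is a semistable sheaf of charge $(0,x,n)$. It is usually stated for primitive charges and generic polarizations. The general case follows by taking direct sums, and because semistability persists on the walls of a chamber of polarizations.

Choose an ample $H$ and an integer $m$ such that $H_m=\beta+2mH$ is ample. Let $G_j$ be $H_m$-semistable of charge $(0,x_j,\frac12H_m\cdot x_j)$. Every subsheaf of $G_j$ obeys $\chi\le\frac12H_m\cdot c_1$. Hence every subsheaf of $G_j\otimes\mathcal O(-mH)$ obeys $\chi\le\frac12\beta\cdot c_1$, with equality for the sheaf itself. Since ${\rm Pic}\,X=S$, the modulus $b$ drops out, and the stable factors of these sheaves satisfy (4.1).

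Let $F$ be the direct sum of all these factors, so that $v(F)=\tilde Q$. The parity exchanges subsheaves with quotients and reverses $\chi-B\cdot c_1$, so it preserves (4.1). Therefore

$$\mathcal F=(F\oplus\mathcal PF)^{\oplus4}\tag{4.3}$$

solves (4.2). Being a sum of branes and their images, it admits an orientifold isomorphism of either sign.

For $\beta=0$ this gives the familiar solution when the planes are O7$^-$. When they are O7$^+$, the class $Q$ has negative degree and there is none. For $\beta\ne0$ we distinguish three cases, according to the genus of $C_0$, and postpone the exceptional orientifold to Section 5.

If $C_0$ has genus at least two, it is nef and $Q\cdot C_0=\epsilon_0C_0^2$, with $C_0^2>0$. Since $x_j\cdot C_0\ge0$, eq. (3.10) forces $\epsilon'=\epsilon_0$. A solution thus exists for $\epsilon_0=+1$, whatever the other signs. For $\epsilon_0=-1$ one has $Q\cdot J<0$, and (4.2) cannot hold.

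If $C_0$ is elliptic, it is a fibre of a $\sigma$-invariant elliptic fibration. The involution reverses the normal direction of $C_0$, so it acts non-trivially on the base and fixes exactly one other point there. All the curves $C_1,\dots,C_k$ are then components of one fibre, and

$$\epsilon_0Q=\Big(C_0-\sum_{i\ge1}C_i\Big)+\sum_{i\ge1}(1+\epsilon_0\epsilon_i)\,C_i\tag{4.4}$$

is effective or zero. It vanishes only for $(10,8,0)$ with opposite signs, where no branes are needed and the dual involution is $(10,10,0)$. In all other cases $Q\cdot J$ has the sign of $\epsilon_0$, and we conclude as before.

If $g=0$, all fixed curves are disjoint $(-2)$-curves, and no solution exists for any $\omega$ and $b$. To see this, let $\Sigma$ be the support of $\mathcal F$, counted with multiplicities. Eq. (4.2) gives the linear equivalence

$$\Sigma+8\sum_{\epsilon_i=-1}C_i\ \sim\ 8\sum_{\epsilon_i=+1}C_i .\tag{4.5}$$

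The right-hand side is the only divisor in its linear system. Hence all $\epsilon_i=+1$ and $\Sigma=8\sum_iC_i$. A stable sheaf supported on $C_i$ has $v^2\ge-2$, so it is a line bundle on $C_i$, and (4.1) requires $\beta\cdot C_i$ to be even.

Now, an equivariant line bundle with all eigenvalues $+1$ descends to $Y=X/\sigma$. This shows that $\beta$ is pulled back from $Y$. It also shows that $S$ is generated by the $C_i$ together with classes pulled back from $Y$. Two such pull-backs have even intersection. Thus $\beta\cdot x$ is even for all $x\in S$, contradicting $\beta\neq0$.

We can now determine the rank reduction. For $\beta=0$, placing eight D7-branes on each O7$^-$ plane gives the gauge group ${\rm SO}(8)^{k+1}$ with $g$ adjoint hypermultiplets [7,8]. The duality of Section 3 sends $(g,k)$ to $(g-1,k-1)$. On the corresponding branch of the deformed model one therefore finds

$${\rm SO}(8)^{k+1}\ \longrightarrow\ {\rm SO}(8)^{k},\tag{4.6}$$

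with one adjoint fewer, apart from the case with $Q=0$ noted above. The rank drops by four, however many O7$^+$ planes are present. It is halved, as on the two-torus, only for $k=1$. The results, including those of the next Section, are collected in Table 1.

| Background | Invariants of $M_\beta$ | Open sector |
|---|---|---|
| $\beta=0$, all planes O7$^-$ | $(r,a,\delta)$ | ${\rm SO}(8)^{k+1}$, $g$ adjoints |
| $\beta\ne0$, $g\ge1$, $\epsilon_0=+1$, not exceptional | $(r,a+2,\delta')$ | ${\rm SO}(8)^k$, $g-1$ adjoints |
| $(14,6,0)$, $\beta\ne0$, $\beta^2\in4\mathbb Z$, $\epsilon_0=+1$ | $(14,8,0)$ | ${\rm USp}(16)\times{\rm SO}(16)^3$ |
| $\beta\ne0$, $g=0$ | $(r,24-r,\delta')$ | no solution |

**Table 1:** *Discrete deformations of K3 orientifolds. The open sector is empty when $M_\beta$ has invariants $(10,10,0)$.*

For instance, the deformations of $(9,7,1)$ and $(7,5,1)$ have 8 and 6 tensor multiplets, and gauge group ${\rm SO}(8)$ with 2 and 4 adjoints. These are the spectra of the $\mathbb Z_3$ models **AA** and **AB** of [2].

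## 5. The $(14,6,0)$ $\Omega\mathcal R$ orientifolds

Here $S=U\oplus\Lambda$ with $\Lambda=D_4^{\oplus3}$. The form $\beta^2/2$ mod 2 on $S/2S^*=\mathbb Z_2^8$ has Arf invariant one, so it vanishes on $2^7-2^3-1=119$ non-zero classes. We show that these all describe the same families of orientifolds.

Let $u_1,u_2$ be an isotropic basis of $U$. For $n\in\Lambda$ consider the isometry

$$u_1\to u_1,\qquad u_2\to u_2+n-\tfrac12n^2\,u_1,\qquad y\to y-(y\cdot n)\,u_1\quad(y\in\Lambda).\tag{5.1}$$

Write $\beta=m_1u_1+m_2u_2+y$. If $m_1$ and $m_2$ are both even, then $y\cdot n$ is odd for some $n$, and (5.1) makes $m_1$ odd. After exchanging $u_1$ and $u_2$ if necessary, we may assume that $m_2$ is odd. Then (5.1) with $n=y$ moves $y$ into $2\Lambda$, and $\beta^2\in4\mathbb Z$ forces the new $m_1$ to be even. All 119 classes are thus equivalent to $u_2$.

The isometries just used preserve the positive cone and act trivially on $S^*/S$. On a generic $X$, any such isometry is a product of reflections $s_E$ in $(-2)$-curves $E$ and of an isometry that preserves $K$. By the Torelli theorem the latter is induced by an automorphism commuting with $\sigma$. It only remains to examine one reflection,

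$$\beta\to\beta'=s_E\beta=\beta+(\beta\cdot E)\,E .\tag{5.2}$$

If $\beta\cdot E$ is even, the class of $\beta$ does not change. If it is odd, $s_E$ conjugates $\tau_\beta$ into $\tau_{\beta'}$. Moreover $E\notin S_{\beta'}$, so the adjacent cones $K$ and $s_EK$ lie in the same chamber $\mathcal K'$. To compare the O-planes, give $L'=L\otimes\mathcal O((\beta\cdot E)E)$ the product lift. There are two possibilities.

- If $E=C_j$ is fixed, only $\epsilon_j$ is reversed. Then $Q'=Q-2\epsilon_jC_j=s_EQ$.
- If $E$ is not fixed, no sign changes, and $Q'=Q$. The curve $E$ meets the fixed locus transversally in two points. Since $L|_E$ has odd degree, the eigenvalues at these points are opposite. Hence $Q\cdot E=0$, and again $Q'=s_EQ$.

In both cases $s_E$ identifies the triples (2.10). By (4.4), the choice $\epsilon_0=+1$ is the one with $Q\cdot J>0$, a property that T-duality preserves. All the exceptional orientifolds with $\epsilon_0=+1$ therefore form one family, while those with $\epsilon_0=-1$ have no supersymmetric solution.

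A convenient representative is

$$y^2=x^3+z^4\alpha_2(z^2)\,x+z^4\alpha_4(z^2),\qquad\sigma:\ z\to-z,\tag{5.3}$$

with $\alpha_n$ a generic polynomial of degree $n$. The smooth fibre $C_0$ at infinity is fixed pointwise. The fibre at $z=0$ is of type IV$^*$,

$$C_0\sim3C_4+2(E_1+E_2+E_3)+C_1+C_2+C_3,\tag{5.4}$$

where $E_i$ joins $C_i$ to the central curve $C_4$.

The zero section is invariant but not fixed. At each fixed point $\sigma$ has eigenvalues $(+1,-1)$, so fixed and non-fixed curves alternate along the fibre, starting from the section. The fixed components are thus $C_1,\dots,C_4$, which gives $g=1$ and $k=4$. By (5.4) the fixed class is divisible by two, and the invariants are indeed $(14,6,0)$.

Take $\beta=C_0$. It has square zero and meets the section once, so it is exceptional. With $C_0$ an O7$^-$ plane, the four rational curves are O7$^+$ planes, and

$$Q=C_0-C_1-C_2-C_3-C_4=2\,(C_4+E_1+E_2+E_3).\tag{5.5}$$

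This is a sum of positive roots of $S_\beta$. The property is preserved by T-duality, so the construction (4.3) applies to all 119 classes. This completes the proof of (A).

By (A) and (B), every other supersymmetric orientifold is T-dual to an undeformed one with O7$^-$ planes or with no planes. The 75 undeformed families and the exceptional one have different lattices $M_\beta$, which proves (C). Nor is the exceptional family T-dual to an orientifold of a smooth K3 with O9 or O5-planes, since these have 1 and 9 tensor multiplets, while here $n_T=13$.

The open sector of (5.5) can be found explicitly. The divisor $8Q$ is rigid, because its components span the negative-definite lattice $D_4$. A sheaf $F$ obeying (4.1) and supported on it has $c_1(F)^2=-2$, so $c_1(F)\cdot E<0$ for some component $E$. Then $\chi(\mathcal O_E(-1),F)>0$, and there is a non-zero map between the two sheaves in one direction. Both satisfy (4.1), so they are isomorphic.

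The only solution thus consists of 16 branes on each of $C_4,E_1,E_2,E_3$. The first stack lies on an O7$^+$ plane and is symplectic. The others cross O7$^+$ planes transversally and are orthogonal [11]. Each intersection $C_4\cap E_i$ contributes one half-hypermultiplet, and we obtain

$${\rm USp}(16)\times{\rm SO}(16)^3,\qquad\tfrac12\big[({\bf16};{\bf16},{\bf1},{\bf1})+({\bf16};{\bf1},{\bf16},{\bf1})+({\bf16};{\bf1},{\bf1},{\bf16})\big],\tag{5.6}$$

together with 13 tensor multiplets and 8 neutral hypermultiplets. Since the solution is unique, this gauge group cannot be broken by deforming the D7-branes.

Anomaly cancellation provides an independent check. Each ${\rm SO}(16)$ has $8=16-8$ vectors and ${\rm USp}(16)$ has $24=16+8$ fundamentals, so the irreducible gauge anomalies vanish. The gravitational one vanishes as well:

$$n_H-n_V+29\,n_T=392-496+377=273 .\tag{5.7}$$

The generalized Green–Schwarz mechanism [22] requires vectors $\mathbf a,\mathbf b_0,\mathbf b_i$ in signature $(1,13)$ with

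$$\mathbf a^2=-4,\quad\mathbf a\cdot\mathbf b_0=\mathbf b_0^2=-1,\quad\mathbf a\cdot\mathbf b_i=2,\quad\mathbf b_i\cdot\mathbf b_j=-4\delta_{ij},\quad\mathbf b_0\cdot\mathbf b_i=1 .\tag{5.8}$$

These are supplied by the geometry, as $\mathbf a=-Q/\sqrt2$, $\mathbf b_0=C_4/\sqrt2$ and $\mathbf b_i=\sqrt2\,E_i$.

Compact models with frozen seven-branes and several tensor multiplets appear in [12], and we claim no priority for the spectrum (5.6) by itself. What the present analysis establishes is its uniqueness: it belongs to the only supersymmetric $\Omega\mathcal R$ orientifold of K3 whose discrete $B$-field cannot be absorbed into the geometry.
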